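\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[left=3.5cm,right=3.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{The failure of Bohr's theorem for Beurling integer systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bohr's theorem says that an ordinary Dirichlet series which converges somewhere must converge wherever its sum extends boundedly to a half-plane. This remains true for every system of Beurling integers with counting function $N(x)=x^{o(1)}$. We construct a system with unique factorization and $N(x)\le x^{(\log\log x)^C}$ for which it fails: there is a series with abscissa of convergence $0$ whose sum is entire and bounded in every right half-plane. We also show that an arbitrarily small polynomial perturbation of the ordinary primes, or of any system whose zeta function has positive abscissa, admits a bounded Dirichlet series with partial sums as large as $x^{1/(\log\log x)^C}$. The classical bound is $O(\log x)$. Such a system can satisfy the Riemann hypothesis. Both results follow from a nearly polynomial lower bound for half-space projections on polynomials of very small degree, which we obtain from a probabilistically checkable proof over the circle group.
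\end{abstract}
\maketitle

\section{Introduction}
By a sequence of Beurling primes we mean an increasing sequence $q=\{q_n\}_{n\ge1}$ with $1<q_n\to\infty$ whose logarithms are linearly independent over $\mathbb{Q}$. Their finite products form the set $\mathbb{N}_q$ of Beurling integers. We write $\pi_q$ and $N_q$ for the two counting functions and $\zeta_q(s)=\sum_{\nu\in\mathbb{N}_q}\nu^{-s}$. For a Dirichlet series
\[
f(s)=\sum_{\nu\in\mathbb{N}_q}a_\nu\nu^{-s},
\]
we let $\sigma_c(f)$ be the abscissa of convergence and put $S_xf=\sum_{\nu\le x}a_\nu$. The space $\mathcal{H}^\infty_q$ consists of the series that converge and are bounded in $\mathbb{C}_0=\{\Re s>0\}$.

\emph{Bohr's theorem holds} for $q$ if every somewhere convergent series with a bounded analytic extension to $\{\Re s>\theta\}$ converges uniformly in each smaller half-plane. Bohr \cite{Bohr} proved this for the ordinary primes. Balasubramanian, Calado, and Queff\'elec \cite{BCQ} gave the quantitative form
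\begin{equation}\label{eq:BCQ}
|S_xf|\ll \|f\|_\infty\log x,\qquad x\ge2.
\end{equation}
For general frequencies, sufficient separation conditions are due to Bohr, Landau \cite{Landau}, and Bayart \cite{Bayart}, and Schoolmann \cite{Sch} extended \eqref{eq:BCQ} under Bohr's condition. Broucke, Kouroupis, and Perfekt \cite{BKP} showed that if $\sigma_c(\zeta_q)<\infty$, then Bohr's condition can be secured by moving each prime by at most $q_n^{-A}$. They also produced a system satisfying both this condition and the Riemann hypothesis.

This raises the question of whether Beurling systems need any separation at all. Neder's counterexamples \cite{Neder} for general frequencies are built from long arithmetic progressions, whereas the independence of Beurling primes makes boundedness a very strong requirement: by Kronecker's theorem, it means boundedness on a whole polydisc. For thin systems no separation is needed. If $N_q(x)=x^{o(1)}$, then Bohr's theorem holds, because a series with a bounded extension to $\mathbb{C}_0$ has bounded coefficients \cite{Sch} and so converges absolutely there. Our first result shows that this growth condition is sharp up to a power of $\log\log x$ in the exponent.

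\begin{theorem}\label{th:fail}
There are a constant $C$, a sequence $q$ of Beurling primes with
\[
N_q(x)\le x^{(\log\log x)^C}\qquad\text{for all large }x,
\]
and a Dirichlet series $f$ over $\mathbb{N}_q$ with $\sigma_c(f)=0$, whose sum extends to an entire function that is bounded in every right half-plane.
\end{theorem}

Thus the condition $N_q(x)\ll\exp((\log x)^\alpha)$ implies Bohr's theorem when $\alpha<1$, and does not when $\alpha>1$. We are not aware of an earlier counterexample for Beurling systems of any growth.

Our second result concerns the critical range, which contains all systems satisfying the prime number theorem. It is a counterpart to the perturbation theorem of \cite{BKP}.

\begin{theorem}\label{th:pert}
There is an absolute constant $C$ with the following property. Let $q$ be a sequence of Beurling primes with $\sigma_c(\zeta_q)>0$, and let $A>0$. Then there are Beurling primes $\tilde q$ with $|q_n-\tilde q_n|\le q_n^{-A}$ for all $n$, and an $f\in\mathcal{H}^\infty_{\tilde q}$, such that
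\begin{equation}\label{eq:large}
|S_xf|\ge x^{1/(\log\log x)^C}\qquad\text{for arbitrarily large }x.
\end{equation}
Moreover, \eqref{eq:large} occurs for a system $\tilde q$ such that $(s-1)\zeta_{\tilde q}(s)$ is analytic and zero-free for $\Re s>1/2$, and
\begin{equation}\label{eq:RH}
\pi_{\tilde q}(x)=\li(x)+O(1),\qquad N_{\tilde q}(x)=ax+O_\eps(x^{1/2+\eps})
\end{equation}
for some $a>0$ and all $\eps>0$.
\end{theorem}

Since $|S_xf|\le\|f\|_\infty N_q(x)^{1/2}$ for every system, \eqref{eq:large} is again sharp up to the power of $\log\log x$. It falls short of a fixed power of $x$, however, and we do not decide whether Bohr's theorem can fail when $\sigma_c(\zeta_q)<\infty$. If multiplicative relations between the primes are allowed, as in Beurling's original definition, then it can fail even under \eqref{eq:RH}. This is much easier, and is shown in Section~3.

Both theorems come from a statement about polynomials. Here $\|\Phi\|_\infty$ is the supremum over the closed unit polydisc.

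\begin{theorem}\label{th:poly}
There is a constant $C_0$ such that for every large $K$ one can find
\[
m\le(\log\log K)^{C_0},\qquad d\le K^{(\log\log K)^{C_0}},
\]
a vector $k\in\mathbb{Z}^d$, and an $m$-homogeneous polynomial $\Phi(z)=\sum_\alpha c_\alpha z^\alpha$ in $d$ variables, with
\[
\|\Phi\|_\infty\le1\qquad\text{and}\qquad\Bigl|\sum_{\alpha\cdot k\le0}c_\alpha\Bigr|\ge K.
\]
\end{theorem}

In degree two, such a projection is a triangular truncation, for which the norm has order $\log d$ \cite{KP}. Chen and Fu \cite{CF} recently used this case to bound the ordinary partial sum operator from below. Theorem~\ref{th:poly} shows that a very slowly growing degree raises the norm from logarithmic to nearly polynomial.

To prove it, we need a polynomial which is about $1$ at many different scales along a curve $z_i=e^{2\pi ik_i\theta}$, but which stays small on the entire polydisc. We write it as a sum over the scales. Each term is the acceptance probability of a test that reads very few numbers, and no input can pass many of the tests. The test uses the recursive composition of Arora and Safra \cite{AS}, in the format of an interactive oracle proof \cite{BCS}, and checks random combinations of columns as in \cite{AHIV}. Its parameters parallel those that Dinur, Harsha, and Kindler \cite{DHK} obtained over finite fields. Those results do not apply here, because our test must be linear over $\mathbb{Z}$ and must tolerate rounding and torsion in $\mathbb{R}/\mathbb{Z}$. We therefore construct it from scratch.

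\subsection*{Notation}
We write $\T=\mathbb{R}/\mathbb{Z}$ and $e(\theta)=e^{2\pi i\theta}$. For an array $X$ over $\T$, $|X|$ is the largest distance from an entry to $0$, and $[X]$ is $X$ written as one column. For an integer matrix $W$, $\|W\|$ is the sum of the absolute values of its entries, so that $|WX|\le\|W\|\,|X|$. The letters $u,u_i,v$ always denote positive integers. Families are counted with multiplicity.

\section{Proof of the main results}

\begin{lemma}\label{lem:dense}
Let $N\ge2$, and let $E\subset\{0,\dots,N-1\}^n$ have density greater than $6/N$. Then there is a $u\le N$ such that, for each unit vector $e_i$, the vector $ue_i$ is a sum of at most $N^2$ elements of $E\cup(-E)$.
\end{lemma}
\begin{proof}
Define $d_1,d_2,\dots$ successively. Let $d_i$ be the least positive integer, or $\infty$ if there is none, such that $E-E$ contains a vector
\[
w_i=d_ie_i+\sum_{j<i}c_{ij}e_j,\qquad |c_{ij}|<d_j.
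\]
Put $D_0=1$ and $D_i=d_1\cdots d_i$. We claim that $D_i\le N/2$ for all $i$. At a first failure, choose $d\le d_i$ with $N/2<D_{i-1}d\le N$. By minimality, the translates of $E$ by the integer points of $\prod_{j<i}[0,d_j)\times[0,d)$ are disjoint, so together they have more than $3N^n$ points. But $(d-1)+\sum_{j<i}(d_j-1)\le N$, so they lie in a box with at most $eN^n$ points. This is a contradiction.

Let $r_i$ be the number of $j\le i$ with $d_j>1$. From
\[
D_ie_i=D_{i-1}w_i-\sum_{j<i,\ d_j>1}c_{ij}\frac{D_{i-1}}{D_j}\,D_je_j
\]
it follows by induction that $D_ie_i$ is a sum of at most $2^{r_{i-1}}D_{i-1}$ elements of $E-E$. Hence $D_ne_i$ is a sum of at most $D_n^2\le N^2/4$ such elements. Take $u=D_n$.
\end{proof}

From now on $B$ is a large integer, and
\[
R=\lceil(\log\log B)^3\rceil,\quad t=R^2,\quad\Lambda=B^t,\quad H=\Lambda^2,\quad M=\Lambda^{3R},\quad I=\{0,\dots,B^3-1\}.
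\]
Note that $\Lambda$ exceeds any fixed power of $B^R$. An $n$-tuple $(\lambda_1,\dots,\lambda_n)$ of integer $t\times n$ matrices is called \emph{spanning} if there are integer $n\times t$ matrices $Z_i$ and a $u\le B^4$ such that
\begin{equation}\label{eq:span}
\sum_{i=1}^nZ_i\lambda_i=u\,\mathrm{Id}_n,\qquad\sum_{i=1}^n\|Z_i\|\le B^{7R}.
\end{equation}
We fix one choice of $u$ and the $Z_i$ for each spanning tuple.

\begin{lemma}\label{lem:family}
For each $n\le B^{3R}$ there is a family $\F_n$ of $H$ matrices in $I^{t\times n}$ such that every subfamily of density at least $1/\Lambda$ contains a spanning $n$-tuple.
\end{lemma}
\begin{proof}
We first show that a uniformly random $n$-tuple fails to be spanning with probability at most $\Lambda^{-3n/2}$. Expose its rows $w_1,\dots,w_{nt}$ one at a time, and let
\begin{align*}
S_k&=\{c_1w_1+\dots+c_kw_k: c_i\in\mathbb{Z},\ 0\le c_i<B\},\\
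E_k&=\{w\in I^n: cw\in S_k-S_k\text{ for some integer }1\le c<B\}.
\end{align*}
If $w_{k+1}\notin E_k$, then $\#S_{k+1}=B\,\#S_k$. Since $\#S_k\le(ntB^4)^n\le B^{4Rn}$, this happens at most $4Rn\le nt/10$ times.

Suppose that some $E_k$ has density greater than $6B^{-2}$. Then a single $c$ serves a set of density greater than $6B^{-3}$. By Lemma~\ref{lem:dense} there is a $u\le B^3$ such that every $cue_i$ is a sum of at most $B^6$ elements of $S_k-S_k$. As $n^2tB^7\le B^{7R}$, the tuple is spanning.

For a tuple that is not spanning, therefore, at least $9nt/10$ of the rows fall into a previously determined set of density at most $6B^{-2}$. This has probability at most $2^{nt}(6B^{-2})^{9nt/10}\le\Lambda^{-3n/2}$.

By averaging, there is a family of $H$ matrices in which a proportion at most $\Lambda^{-3n/2}$ of the $n$-element subfamilies are not spanning. A subfamily of density at least $1/\Lambda$ has at least $2n$ members, so it contains a proportion at least $(2\Lambda)^{-n}$ of all $n$-element subfamilies. One of these must be spanning.
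\end{proof}

We will use the following consequence. If $Y$ is an array over $\T$ with $n$ rows, and $|\lambda Y|\le\eps$ for a proportion at least $1/\Lambda$ of the $\lambda\in\F_n$, then
\begin{equation}\label{eq:recover}
|uY|\le B^{7R}\eps\qquad\text{for some }u\le B^4.
\end{equation}

We need two ways of encoding an array as a $\T^t$-valued function. The \emph{simple encoding} of an array $Y$ with $n$ entries is $\rho\mapsto\rho[Y]$, for $\rho\in\F_n$. The \emph{double encoding} of an $a\times a^2$ array $X$, where $t\le a\le B^R$, is
\[
(\lambda,\rho)\mapsto\rho[\lambda X],\qquad(\lambda,\rho)\in\F_a\times\F_{ta^2}.
\]
In either case, let $F$ be any $\T^t$-valued function on the same domain. The \emph{$\eps$-agreement} of an array with $F$ is the proportion of the domain on which its encoding is within $\eps$ of $F$. The next lemma is a form of the Johnson bound from coding theory.

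\begin{lemma}\label{lem:centres}
For either encoding, every $F$, and every $\eps>0$, there is a finite set of arrays, called $\eps$-centres of $F$, with the following properties.
\begin{enumerate}[$(i)$]
\item Their $\eps$-agreements are at least $B^{-R}$ and have sum at most $2$.
\item If $X$ has $\eps$-agreement at least $B^{-R}$, then there is a centre $X^*$ with at least the same agreement such that $|u(X-X^*)|\le\Lambda\eps$ for some $u\le B^8$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $X$ and $X'$ close if $|u(X-X')|\le\Lambda\eps$ for some $u\le B^8$. We claim that they are close whenever their agreement sets intersect in density at least $\Lambda^{-1/2}$. For the simple encoding this follows from \eqref{eq:recover}. For the double encoding, a proportion at least $\Lambda^{-1/2}/2$ of the $\lambda$ have fibres of density at least $\Lambda^{-1/2}/2$ in the intersection. For these $\lambda$, \eqref{eq:recover} gives $|u\lambda(X-X')|\le2B^{7R}\eps$ with $u\le B^4$. One value of $u$ serves a proportion at least $1/\Lambda$ of all $\lambda$, and a second application of \eqref{eq:recover} proves the claim.

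Now select centres greedily. At each step, take an array of largest agreement among those that have agreement at least $B^{-R}$ and are not close to an earlier centre. By inclusion--exclusion, the first $k\le2B^R+1$ agreements have sum at most $1+k^2\Lambda^{-1/2}\le2$. Hence the process stops after at most $2B^R$ steps, and both properties follow.
\end{proof}

We fix one set of centres for each $F$ and $\eps$, and turn to the test. Starting from $B^R$, iterate the map $a\mapsto\lceil a^{3/4}\rceil$ until the value first drops below $t^5$. Label the resulting numbers $B^R=a_J>\dots>a_0$. Then $1\le J\ll\log\log B$, so that $J^2=o(R)$. Put
\[
n_j=a_j^3,\qquad\eta_j=\Lambda^{11j-R}.
\]
The \emph{level $j$ encoding} of $x\in\T^{n_j}$ is $x$ itself if $j=0$. If $j\ge1$, it is the double encoding of the $a_j\times a_j^2$ array $X$ with $[X]=x$. A \emph{table} is an object of the same shape as an encoding, with arbitrary entries from the finite group $M^{-1}\mathbb{Z}/\mathbb{Z}$. A \emph{claim of level $j$} is a linear system $Wx=c$, where $c\in\T^{n_j}$ and $W$ is an integer $n_j\times n_j$ matrix with $\|W\|\le B^{4R-5j}$.

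The \emph{test of level $j$} takes a table $F$ and a claim, both of level $j$. If $j=0$, it reads all of $F$ and accepts when $|WF-c|\le\eta_0$. If $j\ge1$, we write $a=a_j$, and the test proceeds as below with the help of a prover. All random choices are uniform and independent. The family $\mathcal{U}_j$ consists of $H^3$ matrices in $I^{a^2\times3ta}$ and is specified in Lemma~\ref{lem:sound}.
\begin{enumerate}[(1)]
\item Choose $\kappa\in\F_{a^3}$ and $U\in\mathcal{U}_j$. Regard the rows of $\kappa W$ as $a\times a^2$ matrices $W_1,\dots,W_t$, and form the $a^2\times4ta$ matrix
\[
V=(W_1^{\top}\mid\dots\mid W_t^{\top}\mid U).
\]
For an $a\times4ta$ array $P$, let $\tr P\in\T^t$ list the traces of its first $t$ square blocks. Then $\tr(XV)=\kappa W[X]$ for every $X$.
\item The prover supplies a table $G$ on $\F_{4ta^2}$.
\item Choose $\lambda\in\F_a$. The prover supplies a table $F'$ of level $j-1$.
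\item Choose $\rho\in\F_{ta^2}$ and $\tau\in\F_{4ta^2}$, and read $F(\lambda,\rho)$ and $G(\tau)$. Run the test of level $j-1$ on $F'$ with the claim
\begin{equation}\label{eq:claim}
\rho[Y]=F(\lambda,\rho),\qquad\tau[P]=G(\tau),\qquad YV-\lambda P=0,\qquad\tr P=\kappa c,
\end{equation}
in the unknowns $Y\in\T^{t\times a^2}$ and $P\in\T^{a\times4ta}$.
\end{enumerate}
The system \eqref{eq:claim} has $5ta^2\le n_{j-1}$ unknowns and fewer equations. We make it $n_{j-1}\times n_{j-1}$ by adding unused unknowns and trivial equations. Since $a^3\le B^{4R-5j}$, its matrix has norm $O(t^2B^{3}B^{4R-5j})$, so it is a claim of level $j-1$. Likewise $\kappa,\lambda,\rho,\tau,\kappa W$, and $V$ all have norm at most $B^{4R}$.

A \emph{strategy} specifies each table that the prover supplies as a function of the preceding random choices. Given $x=[X]$, we also define the \emph{honest value} of every table entry. For $F$ it is given by the level $j$ encoding of $x$, and for $G$ by the simple encoding of $XV$. For $F'$ it is given by the level $j-1$ encoding of $x'=([\lambda X],[XV],0)$, and we continue recursively with $x'$. Honest values are integer linear forms in $x$, and they do not depend on $c$.

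Suppose that $|Wx-c|\le\eps$ and that every entry read is within $\eps$ of its honest value. Then $x'$ satisfies \eqref{eq:claim} to within $\Lambda\eps$. By iteration,
\begin{equation}\label{eq:complete}
\text{the test accepts whenever this holds with }\eps=\Lambda^{-2R}.
\end{equation}
The main point is the following converse. The list in it depends on the table only, and not on the claim.

\begin{lemma}\label{lem:sound}
The families $\mathcal{U}_j$ can be chosen so that the following holds for $0\le j\le J$. For each table $F$ of level $j$ there is a list $\mathcal{L}(F)$ of at most $B^{57j^2}$ pairs $(u,x)$, with $u\le B^{35j}$ and $x\in\T^{n_j}$. If some strategy makes the test accept $F$ and a claim $Wx=c$ with probability greater than $2j/B$, then
\[
|Wx-uc|\le\eta_j\qquad\text{for some }(u,x)\in\mathcal{L}(F).
\]
\end{lemma}
\begin{proof}
For $j=0$ take $\mathcal{L}(F)=\{(1,F)\}$. Let $j\ge1$, assume the result for $j-1$, and put
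\[
a=a_j,\qquad\eta=\eta_{j-1},\qquad\gamma=B^{-1-35(j-1)-57(j-1)^2}.
\]
Note that $\gamma B^{-20}\ge B^{-R}$.

\emph{Step 1: the choice of $\mathcal{U}_j$.} Given $F$, consider all arrays
\begin{equation}\label{eq:E}
E=u_3\Bigl(\lambda\sum_{i=1}^aZ_iY_i-u_4Y\Bigr)
\end{equation}
obtained as follows. We take $u_0\le B^R$, $u_3\le B^{16}$, $\lambda\in\F_a$, and a spanning tuple $(\lambda_1,\dots,\lambda_a)$ from $\F_a$, whose data in \eqref{eq:span} are $u_4$ and the $Z_i$. We then take $Y$ and the $Y_i$ to be $\eta$-centres of $u_0F(\lambda,\cdot)$ and $u_0F(\lambda_i,\cdot)$, respectively. There are at most $B^{R+16}(2B^RH)^{a+1}\le\Lambda^{4a}$ such arrays. Call $U$ \emph{good} for $F$ if, for each of them,
\begin{equation}\label{eq:good}
|EU|\le\Lambda^5\eta\quad\Longrightarrow\quad|u_5E|\le\Lambda^6\eta\ \text{ for some }u_5\le B^3.
\end{equation}
If the conclusion of \eqref{eq:good} fails for $E$, then by Lemma~\ref{lem:dense} the set of $w\in I^{a^2}$ with $|Ew|\le\Lambda^5\eta$ has density at most $6B^{-3}\le B^{-2}$. As $U$ has $3ta$ columns, a uniformly random $U$ fails to be good with probability at most $\Lambda^{4a-6a}\le B^{-2}$.

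We now sample, as in Newman's reduction of randomness \cite{New}. Choose $H^3$ matrices independently. By Hoeffding's inequality, the probability that a proportion greater than $1/(2B)$ of them are not good for a given $F$ is at most $\exp(-H^3/(8B^2))$. There are only $M^{tH^2}$ tables. We can therefore fix $\mathcal{U}_j$ so that, for every $F$, all but a proportion $1/(2B)$ of its members are good.

\emph{Step 2: the list.} Let $\mathcal{L}(F)$ consist of the pairs $(u_7u_6v,\,u_7u_6[X^*])$, where
\[
v\le B^{35(j-1)+23},\qquad u_6\le B^8,\qquad u_7\le B^4,
\]
and $X^*$ is a $\Lambda^7\eta$-centre of $vF$ with agreement at least $\gamma B^{-20}$. The first components are at most $B^{35j}$. The number of choices of $(v,u_6,u_7,X^*)$ is at most $2B^{35j+20}/\gamma\le B^{57j^2}$.

Fix a claim and a strategy with acceptance probability greater than $2j/B$. For a proportion at least $1/B$ of the pairs $(\kappa,U)$, the conditional acceptance probability exceeds $(2j-1)/B$. Hence, for a proportion at least $1/(2B)$ of the $\kappa$, there is a good $U$ with this property. In Steps 3 and 4 we fix such a pair $(\kappa,U)$, which also fixes $V$ and $G$.

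\emph{Step 3: removing the dependence of $P$ on $\lambda$.} For a proportion at least $1/B$ of the triples $(\lambda,\rho,\tau)$, the test of level $j-1$ accepts with probability greater than $2(j-1)/B$. For each such triple, some member $(u_0,(Y,P))$ of $\mathcal{L}(F')$ satisfies \eqref{eq:claim} to within $\eta$, after the right-hand sides are multiplied by $u_0$. Here we ignore the unused coordinates.

The table $F'$ depends on $\lambda$, but not on $(\rho,\tau)$. For each $\lambda$, take the member of $\mathcal{L}(F')$ that works for the most pairs $(\rho,\tau)$, and then fix $u_0$ by the pigeonhole principle. We obtain a set $\Sigma\subset\F_a$ and arrays $Y'_\lambda,P_\lambda$, for $\lambda\in\Sigma$, such that
\[
|Y'_\lambda V-\lambda P_\lambda|\le\eta,\qquad|\tr P_\lambda-u_0\kappa c|\le\eta,\qquad\frac1H\sum_{\lambda\in\Sigma}\alpha_\lambda\beta_\lambda\ge\gamma.
\]
Here $\alpha_\lambda$ is the $\eta$-agreement of $Y'_\lambda$ with $u_0F(\lambda,\cdot)$, and $\beta_\lambda$ is that of $P_\lambda$ with $u_0G$. Discard the $\lambda$ with $\min(\alpha_\lambda,\beta_\lambda)<\gamma/2$. The last average remains at least $\gamma/2$.

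Use Lemma~\ref{lem:centres}$(ii)$ to assign a centre $Y_\lambda$ of $u_0F(\lambda,\cdot)$ to $Y'_\lambda$, and a centre of $u_0G$ to $P_\lambda$. The agreements of the centres of $u_0G$ have sum at most $2$. So there is one centre $P$ such that $H^{-1}\sum\alpha_\lambda\ge\gamma/4$, the sum being over the $\lambda$ to which $P$ was assigned. Restrict to these $\lambda$, and fix the two multipliers $u_1,u_2\le B^8$ from Lemma~\ref{lem:centres}$(ii)$ by the pigeonhole principle. Put $u_3=u_1u_2$. On the set that remains, which we still call $\Sigma$, we have
\begin{equation}\label{eq:step3}
|u_3(Y_\lambda V-\lambda P)|\le\Lambda^3\eta,\quad|u_3(\tr P-u_0\kappa c)|\le\Lambda^3\eta,\quad\frac1H\sum_{\lambda\in\Sigma}\alpha_\lambda\ge\frac{\gamma}{4B^{16}},
\end{equation}
and $Y_\lambda$ has agreement at least $\alpha_\lambda$.

\emph{Step 4: assembling the $Y_\lambda$.} The set $\Sigma$ has density at least $1/\Lambda$, so it contains a spanning tuple $(\lambda_i)$, with data $u_4$ and $Z_i$. Let $X=\sum_iZ_iY_{\lambda_i}$. Since $XV-u_4P=\sum_iZ_i(Y_{\lambda_i}V-\lambda_iP)$, it follows from \eqref{eq:step3} that
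\begin{equation}\label{eq:step4}
|u_3(XV-u_4P)|\le\Lambda^4\eta,\qquad|u_3\kappa(W[X]-u_0u_4c)|\le\Lambda^5\eta.
\end{equation}
For the second bound we took traces. For $\lambda\in\Sigma$, the array $E_\lambda=u_3(\lambda X-u_4Y_\lambda)$ has the form \eqref{eq:E}, and
\[
E_\lambda V=\lambda\,u_3(XV-u_4P)-u_4u_3(Y_\lambda V-\lambda P).
\]
Thus $|E_\lambda U|\le|E_\lambda V|\le\Lambda^5\eta$. Since $U$ is good, $|u_5E_\lambda|\le\Lambda^6\eta$ for some $u_5\le B^3$. Fix $u_5$ by the pigeonhole principle, retaining $H^{-1}\sum_{\lambda\in\Sigma}\alpha_\lambda\ge\gamma B^{-20}$.

Put $X'=u_3u_5X$ and $v=u_0u_3u_4u_5\le B^{35(j-1)+23}$. The identity
\[
\rho[\lambda X']-vF(\lambda,\rho)=\rho[u_5E_\lambda]+u_3u_4u_5\bigl(\rho[Y_\lambda]-u_0F(\lambda,\rho)\bigr)
\]
shows that $X'$ has $\Lambda^7\eta$-agreement at least $\gamma B^{-20}$ with $vF$. Hence $|u_6(X'-X^*)|\le\Lambda^8\eta$ for some $u_6$ and $X^*$ as in Step 2. Together with \eqref{eq:step4}, this gives
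\begin{equation}\label{eq:kappa}
|\kappa\,u_6(W[X^*]-vc)|\le\Lambda^{10}\eta.
\end{equation}

\emph{Step 5: removing $\kappa$.} We have obtained \eqref{eq:kappa} for a proportion at least $1/(2B)$ of the $\kappa$, and there are at most $B^{57j^2}$ possible triples $(v,u_6,X^*)$. One triple therefore serves a proportion at least $1/\Lambda$ of all $\kappa$. By \eqref{eq:recover}, there is a $u_7\le B^4$ with $|u_7u_6(W[X^*]-vc)|\le\Lambda^{11}\eta=\eta_j$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:poly}}]
Take $B=\lceil K\rceil^2$ and $n=n_J=B^{3R}$. For $1\le\ell\le n$, we define \emph{experiment $\ell$}. It reads one additional entry $c_\ell\in M^{-1}\mathbb{Z}/\mathbb{Z}$, and runs the test of level $J$ on a table $F$ with the claim
\[
x_1=\dots=x_{\ell-1}=0,\qquad x_\ell=c_\ell.
\]
It accepts if the test accepts and $c_\ell\in[\frac12B^{-R},4B^{-R}]$. The table $F$ is shared by all the experiments, while each experiment has its own strategy.

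By a \emph{cell} we mean a position holding a single element of $M^{-1}\mathbb{Z}/\mathbb{Z}$: one of the $c_\ell$, a scalar entry of $F$, or a scalar entry of a table supplied in some experiment after some sequence of random choices. There are at most $nH^{7J+3}\le\Lambda^R$ cells. Each run of an experiment reads exactly $r=1+2tJ+n_0\le t^{16}$ distinct cells, and these are determined by $\ell$ and the random choices.

Fill the cells arbitrarily, and let $A_\ell$ be the probability that experiment $\ell$ accepts. If $A_\ell>2J/B$, then Lemma~\ref{lem:sound} provides $(u,x)\in\mathcal{L}(F)$ with $|x_i|\le\eta_J$ for $i<\ell$ and $|x_\ell-uc_\ell|\le\eta_J$. As $u\le B^{35J}$, we have $|uc_\ell|\ge\frac12B^{-R}>2\eta_J$. So $\ell$ is the first index with $|x_\ell|>\eta_J$, and each member of the list serves at most one $\ell$. Consequently
\begin{equation}\label{eq:few}
\sum_{\ell=1}^nA_\ell\le B^{57J^2}+\frac{2Jn}B\le\frac{3Jn}B.
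\end{equation}

We convert the experiments into polynomials by Fourier sampling, as in quantum phase estimation. For each cell $\omega$, introduce variables $z_{\omega,i}$ and $w_{\omega,i}$, $0\le i<M$. For $b\in M^{-1}\mathbb{Z}/\mathbb{Z}$, put
\[
p_\omega(b)=\Bigl(\frac1M\sum_{i}z_{\omega,i}\,e(-ib)\Bigr)\Bigl(\frac1M\sum_{i}w_{\omega,i}\,e(ib)\Bigr).
\]
By the Cauchy--Schwarz inequality and Parseval's identity, $\sum_b|p_\omega(b)|\le1$ on the closed polydisc. Define
\[
\Phi_\ell=\mathbb{E}\sum_{(b_1,\dots,b_r)}p_{\omega_1}(b_1)\cdots p_{\omega_r}(b_r).
\]
The expectation is over the random choices of experiment $\ell$, the cells read are $\omega_1,\dots,\omega_r$, and the sum is over those contents of these cells that lead to acceptance. This polynomial is $2r$-homogeneous.

At a given point of the polydisc, fill the cells independently, using for each $\omega$ a probability distribution that dominates $|p_\omega|$. Then $|\Phi_\ell|$ is at most the expected value of $A_\ell$. By \eqref{eq:few},
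\begin{equation}\label{eq:sup}
\sum_{\ell=1}^n|\Phi_\ell|\le\frac{3Jn}B\qquad\text{on the closed polydisc.}
\end{equation}

Next we define the curve. For $\theta\in\T$, let $x=(\Lambda^{2Ri}\theta)_{i=1}^n$, and declare the honest value of $c_\ell$ to be $x_\ell$. The honest value of a cell $\omega$ is then $h_\omega\theta$, for an integer $h_\omega$ with $|h_\omega|\le\Lambda^{2Rn+J+1}$. Set
\[
z_{\omega,i}=e(ih_\omega\theta),\qquad w_{\omega,i}=e(-ih_\omega\theta),\qquad0\le i<M.
\]
On this curve $p_\omega$ is a probability distribution, and $p_\omega(b)\le(2M|h_\omega\theta-b|)^{-2}$. Its mass at distance more than $\Lambda^{-2R}$ from $h_\omega\theta$ is therefore $O(\Lambda^{-R})$. Let $\delta_\ell=B^{-R}\Lambda^{-2R\ell}$. If $\theta\in[\delta_\ell,3\delta_\ell]$, then $|x_i|\le\Lambda^{-2R}$ for $i<\ell$, and $x_\ell\in[B^{-R},3B^{-R}]$. It follows from \eqref{eq:complete} that, on the curve,
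\begin{equation}\label{eq:curve}
0\le\Phi_\ell\le1,\qquad\text{and}\qquad\Phi_\ell\ge\tfrac12\ \text{ for }\theta\in[\delta_\ell,3\delta_\ell].
\end{equation}

We cut off to these intervals by sampling frequencies at random, a device used by Bourgain \cite{Bou} for sine sums. Let $\psi_\ell$ be the tent function of height $1$ on $[\delta_\ell,3\delta_\ell]$. Then $\sum_h|\hat\psi_\ell(h)|=1$ and $|\hat\psi_\ell(h)|\le1/(\delta_\ell h^2)$. Put $T=\Lambda^{4Rn}$, so that $\log T\le n^2$. Draw $n^{10}$ independent integers $h$ with probabilities $|\hat\psi_\ell(h)|$, and average the functions $e(h\theta)\hat\psi_\ell(h)/|\hat\psi_\ell(h)|$, replacing those with $|h|>T$ by zero. By Hoeffding's inequality at $O(T)$ equally spaced points, and Bernstein's inequality, some outcome differs uniformly from $\psi_\ell$ by
\[
O\bigl(n^{-5}\sqrt{\log T}+(\delta_\ell T)^{-1}\bigr)=O(n^{-4}).
\]
Give each sampled character its own new variable. We obtain a linear form $\Psi_\ell$, whose coefficients have absolute sum at most $1$, and an extension of the curve on which $\Psi_\ell=\psi_\ell+O(n^{-4})$.

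Let $\Phi=\sum_\ell\Phi_\ell\Psi_\ell=\sum_\alpha c_\alpha z^\alpha$. It is homogeneous of degree $m=2r+1$ in $d\le\Lambda^{5R}$ variables, and $\|\Phi\|_\infty\le3Jn/B$ by \eqref{eq:sup}. The curve has the form $(e(k_1\theta),\dots,e(k_d\theta))$ with $k\in\mathbb{Z}^d$. The restriction $\phi$ of $\Phi$ to the curve is a trigonometric polynomial of degree less than $2T$, and $\phi=\sum_\ell\Phi_\ell\psi_\ell+O(n^{-3})$. The conjugate Dirichlet kernel gives
\[
i\sum_h\sgn(h)\hat\phi(h)=\int_0^1\phi(\theta)\,(1-\cos4\pi T\theta)\cot(\pi\theta)\,d\theta.
\]
This kernel has $L^1$ norm $O(\log T)=O(n^2)$, and it is non-negative on $(0,1/2)$. Moreover
\[
\int_0^1\psi_\ell(\theta)(1-\cos4\pi T\theta)\cot(\pi\theta)\,d\theta\ge\frac{\delta_\ell-|\hat\psi_\ell(2T)|}{12\delta_\ell}\ge\frac1{24}.
\]
By \eqref{eq:curve} we conclude that $|\sum_h\sgn(h)\hat\phi(h)|\ge n/48-O(1/n)$. Hence
\[
\Bigl|\sum_{\alpha\cdot k\le0}c_\alpha\Bigr|=\frac12\Bigl|\phi(0)+\hat\phi(0)-\sum_h\sgn(h)\hat\phi(h)\Bigr|\ge\frac n{100}.
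\]
This is at least $B/(300J)\ge K$ times $\|\Phi\|_\infty$. Since $m\le3R^{32}$ and $d\le B^{5R^3}$, normalizing $\Phi$ completes the proof.
\end{proof}

It remains to pass from polynomials to Dirichlet series.

\begin{lemma}\label{lem:transfer}
Let $K,m,d$ be as in Theorem~\ref{th:poly}, let $Y\ge2$, and let $0<\eps\le1/(2m)$. There are non-empty open intervals $O_1,\dots,O_d\subset(Ye^{-\eps},Ye^{\eps})$ with the following property. For any $\mu_i\in O_i$ there is a Dirichlet polynomial $g$, supported on products of the $\mu_i$ that lie in $[Y^m/2,2Y^m]$, such that
\[
\max_x|S_xg|=K,\qquad|g(s)|\le\max\bigl(1,(2Y^m)^{-\Re s}\bigr),\quad s\in\mathbb{C}.
\]
\end{lemma}
\begin{proof}
For a sufficiently small $\beta>0$, let $O_i=\{\mu:|\log(\mu/Y)-\beta k_i|<\beta/(2m)\}$. If $|\alpha|=m$, then $\mu^\alpha\le Y^me^{\beta/2}$ exactly when $\alpha\cdot k\le0$. So $\Phi(\mu_1^{-s},\dots,\mu_d^{-s})$ has a partial sum of modulus at least $K$, and it obeys the stated bound by homogeneity. Multiply it by a suitable constant in $(0,1]$.
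\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:fail}}]
Let $K_j\to\infty$ rapidly, with corresponding $m_j$ and $d_j$, and define $Y_j$ by
\[
\log Y_j=\frac{\log K_j}{(\log\log K_j)^{C_0+1}}.
\]
Apply Lemma~\ref{lem:transfer} for each $j$. Choose the numbers $\mu_i$ one at a time, so that each logarithm lies outside the rational span of all the earlier ones. These numbers, in increasing order, are our primes. We obtain polynomials $g_j$, and we may assume that their supports lie in disjoint, successive intervals.

Let $w(x)=(\log\log x)^{2C_0+2}$. The primes of stage $j$ exceed $Y_j/2$, and their number is $d_j\le(Y_j/2)^{w(Y_j/2)}$. With $\sigma=w(x)+1$ we have $\sum_{q_n\le x}q_n^{-\sigma}\le\sum_j2/Y_j\le1/2$. Thus
\[
N_q(x)\le x^\sigma\prod_{q_n\le x}(1-q_n^{-\sigma})^{-1}\le2x^{w(x)+1}.
\]

Put $f=\sum_jg_j/K_j$. Since $|g_j(0)|\le1$, the sums $S_xf$ are bounded. They vary by at least $1$ within each block, so they do not converge. Hence $\sigma_c(f)=0$. On the other hand, $2Y_j^{m_j}=K_j^{o(1)}$. Therefore $\sum_j|g_j(s)|/K_j$ converges uniformly, and is bounded, in every right half-plane. This gives the required extension.
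\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:pert}}]
As $\sigma_c(\zeta_q)>0$, there are $0<\delta<1/4$ and arbitrarily large $y$ such that $[y,2y]$ contains at least $D=\lfloor y^\delta\rfloor$ primes. Fix an integer $h>2(A+3)/\delta$. For such a $y$, select $D$ of these primes and put $\eps=y^{-A-2}$.

Consider the $\binom Dh$ sets of $h$ selected primes. The logarithms of their products lie in an interval of length $h\log2$. So, for large $y$, at least $D^{h/2}$ of them lie in a single interval of length $\eps$. The sunflower lemma \cite{ER} states that among more than $h!(d-1)^h$ sets of size $h$, there are $d$ whose pairwise intersections all coincide. We apply it and remove the common intersection. For any $2\le d\le D^{1/3}$, we obtain $d$ disjoint non-empty sets of primes whose products are all within a factor $e^{\eps}$ of some $Y\in[y,(2y)^h]$.

Define $K$ by $\log K=\log y/(\log\log y)^{C_0+1}$. The corresponding $d$ in Theorem~\ref{th:poly} is $y^{o(1)}$, so it is admissible. Move one prime in each of the $d$ sets, so that the product of the $i$th set falls into the interval $O_i$ of Lemma~\ref{lem:transfer}. Each prime moves by at most $6y^{-A-1}$. Since the $O_i$ are open, we can keep each new logarithm outside the rational span of all the original and previously chosen ones.

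Do this along a rapidly increasing sequence $y_j$, and let $\tilde q$ be the resulting sequence in increasing order. Reordering does not increase the largest displacement at any stage, so $|q_n-\tilde q_n|\le q_n^{-A}$.

Let $g_j$ be the polynomials from Lemma~\ref{lem:transfer}, and put $f=\sum_jj^{-2}g_j$. As $K_j=y_j^{o(1)}$, we have $|S_xf|\le x^{o(1)}$. So $f$ converges in $\mathbb{C}_0$, where $|f|\le2$. At some point $x$ in the $j$th block,
\[
|S_xf|\ge j^{-2}K_j-2\ge K_j^{1/2}.
\]
There $x\ge y_j/2$ and $\log x\ll_h(\log K_j)(\log\log y_j)^{2C_0+1}$. This proves \eqref{eq:large}.

For the last assertion, start from the system $q$ of \cite[Theorem 1.3]{BKP}. It satisfies \eqref{eq:RH}, and $(s-1)\zeta_q(s)$ is analytic and zero-free for $\Re s>1/2$. The primes that we moved satisfy $\sum q_n^{-1/4}<\infty$. Hence $\zeta_{\tilde q}/\zeta_q=\sum_\mu b_\mu\mu^{-s}$ converges absolutely and has no zeros for $\Re s\ge1/4$. This gives the statement about $\zeta_{\tilde q}$. The estimate for $N_{\tilde q}$ follows from $N_{\tilde q}(x)=\sum_\mu b_\mu N_q(x/\mu)$. The estimate for $\pi_{\tilde q}$ holds because no prime moved by more than $1$.
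\end{proof}

\section{Further discussion}
\subsection*{Hardy spaces}
Defant and Schoolmann \cite{DS} showed that Bohr's theorem is equivalent to the completeness of the space of bounded Dirichlet series. For the system of Theorem~\ref{th:fail}, the incompleteness can be seen directly. The function $f(s-1)$ is a uniform limit of Dirichlet polynomials in $\mathbb{C}_0$, but its series diverges at $s=1/2$. Thus the Bohr lift of $\mathcal{H}^\infty_q$ does not even contain the uniform closure of the analytic polynomials on the infinite torus.

\subsection*{Primes with multiplicative relations}
Beurling's original definition does not require the primes to be independent. In that generality a polynomial only needs to be bounded on the curve, and the test of Section~2 is not needed.

\begin{proposition}\label{prop:dep}
Suppose that multiplicative relations among the $\tilde q_n$ are allowed. Then in both parts of Theorem~\ref{th:pert} one can instead obtain a series $f$ with $0<\sigma_c(f)<\infty$ whose sum extends to a bounded analytic function in $\mathbb{C}_0$.
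\end{proposition}
\begin{proof}
In the proof of Theorem~\ref{th:poly}, consider the linear form $\Psi=\sum_\ell\Psi_\ell$, which has $d=n^{11}$ variables. Its coefficients have absolute sum at most $n$. The $\psi_\ell$ have disjoint supports, so $|\Psi|\le2$ on the curve. The same kernel computation shows that the sum of the coefficients with $k_i\le0$ has modulus at least $n/100$.

Now follow the proof of Theorem~\ref{th:pert}, choosing $B$ so that $n=B^{3R}$ lies in $[y^{\delta/50},y^{\delta/40}]$. Then $d\le D^{1/3}$. Move the $d$ products exactly to $\mu_i=Ye^{\beta k_i}$, with $\beta>0$ small. The polynomial $g(s)=\Psi(\mu_1^{-s},\dots,\mu_d^{-s})$ is bounded by $2$ on the imaginary axis, and hence in $\mathbb{C}_0$. Also $n/100\le\max_x|S_xg|\le n$. So $f=\sum_jj^{-2}g_j$ is bounded in $\mathbb{C}_0$, while
\[
\sigma_c(f)=\limsup_{x\to\infty}\frac{\log|S_xf|}{\log x}
\]
is positive and finite.
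\end{proof}

\subsection*{The remaining case}
The case of independent primes with $0<\sigma_c(\zeta_q)<\infty$ is left open. Our proof of Theorem~\ref{th:pert} would give a counterexample there if Theorem~\ref{th:poly} held with $m=O(1)$ and $d=K^{O(1)}$. By the present method, this would require a test with a bounded number of queries and polynomially small error. That is an analogue, for tests that are linear over $\mathbb{Z}$, of the sliding scale conjecture discussed in \cite{DHK}. In the other direction, Theorem~\ref{th:pert} shows that if Bohr's theorem does hold for all these systems, then the underlying bound $|S_xf|\le x^{o(1)}\|f\|_\infty$ cannot be improved beyond $x^{1/(\log\log x)^C}$.

\end{document}
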